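\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Riesz--Arveson Properties for Three-Dimensional Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 46L06, 46L07; Secondary 47A20, 47A63, 52A10.}
\thanks{Key words. relative weak injectivity, Riesz interpolation, operator convex function, cubic curve.}

\begin{abstract}
Kavruk showed that the $(2,2)$-Riesz--Arveson property holds for every inclusion of C*-algebras, while the matricial $(2,3)$-property characterizes relative weak injectivity. We classify the analogous order conditions on three scalar functionals. For every piecewise smooth cone in $\bb R^3$, in particular every semialgebraic one, the associated extension property either holds for all inclusions or is equivalent to relative weak injectivity. The first case occurs exactly for epigraphs of operator convex functions, convex hulls of subsets of a conic with four boundary points, and ovals of nonsingular cubics. The method also removes the matrix levels from Kavruk's characterizations. The scalar characterizations use the recent solution of the generator problem; their matricial versions do not.
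\end{abstract}

\maketitle

All C*-algebras and inclusions in this paper are unital. Following Kirchberg \cite{Ki}, a C*-subalgebra $\cl A$ of $\cl B$ is \emph{relatively weakly injective} (w.r.i.) in $\cl B$ if the embedding $\cl A\to\cl A^{**}$ extends to a unital completely positive (ucp) map on $\cl B$. For $\cl B=B(\cl H)$ this is the weak expectation property of Lance \cite{La}, which has several order theoretic descriptions \cite{K1}, \cite{FKPT}, \cite{Lu}.

Kavruk \cite{K2} proved that $\cl A$ is w.r.i.\ in $\cl B$ if and only if, for every $m$, completely positive maps $\cl A\to M_m$ with
$$\varphi_1+\varphi_2=\varphi_3+\varphi_4+\varphi_5$$
always have completely positive extensions to $\cl B$ obeying the same relation. Equivalently, $M_m(\cl A)\subseteq M_m(\cl B)$ has the tight Riesz interpolation property TR$(2,3)$ for every $m$. Here TR$(n,k)$ means that self-adjoint elements $x_1,\dots,x_n,y_1,\dots,y_k$ of the smaller algebra which satisfy $x_i<b<y_j$ for some $b$ in the larger one do so for some $b$ in the smaller one; strict inequality means that the difference is positive and invertible. He also proved that the $(2,2)$ versions hold for every inclusion, and he left open whether $m=1$ is enough for $(2,3)$.

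So some order conditions can always be preserved under extension, while the preservation of others forces w.r.i. Our purpose is to locate the border between the two kinds. Let $E$ be a finite-dimensional real vector space and $P\subset E$ a \emph{cone}, by which we mean a closed convex cone with interior points that contains no line. Write $\cl A^+\odot P$ for the set of finite sums $\sum a_i\otimes p_i$ with $a_i\in\cl A^+$ and $p_i\in P$. We say that $\cl A\subseteq\cl B$ has
\begin{itemize}
\item the \emph{$P$-Riesz--Arveson property} if every linear family $(\varphi_x)_{x\in E}$ of self-adjoint functionals on $\cl A$ with $\varphi_p\geq0$ for $p\in P$ extends to a family of the same kind on $\cl B$;
\item the \emph{$P$-interpolation property} if every element of $\cl A_{sa}\otimes E$ that lies in $\cl B^+\odot P$ lies in the closure of $\cl A^+\odot P$.
\end{itemize}
Kavruk's conditions for $m=1$ correspond to the cone $P_{n,k}$ with $n+k$ generators and the single relation $p_1+\dots+p_n=p_{n+1}+\dots+p_{n+k}$.

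Both properties are automatic when $\dim E\leq2$. The cone $P_{2,2}$ is three-dimensional, and it is far from being the only such cone for which they are automatic.

\begin{theorem}\label{thm:always}
Every inclusion $\cl A\subseteq\cl B$ has the $P$-Riesz--Arveson and $P$-interpolation properties if $P\subset\bb R^3$ is linearly isomorphic to one of the following cones:
\begin{enumerate}
\item[(a)] the closed cone generated by $\{(1,t,z):t\in I,\ z\geq f(t)\}$, where $f$ is operator convex on an open interval $I$;
\item[(b)] the cone generated by $\{(s^2,st,t^2):(s:t)\in C\}$, where $C$ is a closed subset of the real projective line with exactly four boundary points;
\item[(c)] the cone over the region bounded by the oval of a nonsingular real cubic.
\end{enumerate}
\end{theorem}

In (b) the set $C$ consists of four points, which gives $P_{2,2}$, or of an arc and two points, or of two arcs.

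Call a cone in $\bb R^3$ \emph{piecewise smooth} if a compact base $L$ of it has a finite set $\Sigma$ of extreme points such that each component of $\partial L\setminus\Sigma$ is a line segment or a $C^\infty$ arc with nowhere vanishing curvature. Nothing is assumed at the points of $\Sigma$. All semialgebraic cones are piecewise smooth, as are the cones with real analytic boundary. Our main result says that in this class the list above is complete and that there is no intermediate behaviour.

\begin{theorem}\label{thm:main}
Let $P\subset\bb R^3$ be a piecewise smooth cone that is not listed in Theorem \ref{thm:always}. The following are equivalent for $\cl A\subseteq\cl B$:
\begin{enumerate}
\item $\cl A$ is w.r.i.\ in $\cl B$;
\item $\cl A\subseteq\cl B$ has the $P$-Riesz--Arveson property;
\item $\cl A\subseteq\cl B$ has the $P$-interpolation property.
\end{enumerate}
\end{theorem}

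For example, consider the condition
$$\|(\varphi_1(a),\varphi_2(a))\|_{r}\leq\varphi_0(a)\qquad(a\geq0)$$
on three self-adjoint functionals. It can be preserved for every inclusion when $r=1,2,\infty$, and for every other $r\in[1,\infty]$ its preservation characterizes w.r.i. Indeed, for those $r$ the base has no corners and its curvature is $0$ or $\infty$ at four points, which excludes (b) and (c). A cone in (a) without corners has $I=\bb R$, and then $f$ is quadratic.

A cone for which (1)--(3) are equivalent for all inclusions will be called a \emph{test cone}. The criterion behind Theorem \ref{thm:main} is valid in every dimension. Its simplest application gives Kavruk's characterizations without matrix levels.

\begin{theorem}\label{thm:poly}
The cone over a simplicial polytope other than a simplex or a quadrilateral is a test cone. In particular, if $n,k\geq2$ and $n+k\geq5$, then $\cl A$ is w.r.i.\ in $\cl B$ if and only if $\cl A\subseteq\cl B$ has {\rm TR}$(n,k)$.
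\end{theorem}

Theorems \ref{thm:main} and \ref{thm:poly} use the solution of the generator problem in the recent preprint \cite{OA}. It enters only in Lemma \ref{lem:reduction}, and it is not needed if (2) and (3) are imposed at all matrix levels, as in \cite{K2}; see Remark \ref{rem:matricial}. We have not been able to remove piecewise smoothness from Theorem \ref{thm:main}, and we do not classify general cones of dimension four or more.

Besides \cite{K2}, the closest work is that of Dor-On and Russell \cite{DR}, who determine the graphs for which positive matrix completion is independent of the ambient C*-algebra. Mikl\'os \cite{Mi} shows that $P$-interpolation can fail for cones of positive matrices. The circular cone in Theorem \ref{thm:always} is essentially covered by Ando \cite{An} and Woronowicz \cite{Wo}. Encoding generators of a commutant in a scalar extension problem is an idea found in \cite[Remark 23.4]{Pi}, and Okayasu \cite{Ok} combines it with \cite{OA} in his work on decomposable maps. The study of positive maps through their zeros goes back to \cite{Wo}, and we dilate one dimension at a time as Evert and Helton do \cite{EH}. Our proof of (c) uses an unramified double cover, as in Kummer and Sinn \cite{KS}, and function theory on an annulus, in the spirit of Agler \cite{Ag}.

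Section 1 contains the general criterion and the dilation procedure. Section 2 contains the proofs of the three theorems.

\section{Preliminaries}

We fix a cone $P\subset E$, an interior point $e$ of $P$, and a linear form $u$ that is strictly positive on $P\setminus\{0\}$. We put $d=\dim E$ and $L=\{p\in P:u(p)=1\}$, and we let $X$ be the closure of the set of extreme points of $L$. The Moore--Penrose inverse of a matrix $T$ is written $T^+$.

\subsection{Interpolation}
If $\Phi:\cl B\to\cl A^{**}$ is a ucp map fixing $\cl A$, then $\varphi_x\circ\Phi$ extends $\varphi_x$. So w.r.i.\ implies the $P$-Riesz--Arveson property for every $P$.

\begin{lemma}\label{lem:dual}
The $P$-Riesz--Arveson and $P$-interpolation properties are equivalent. For $P=P_{n,k}$ they are equivalent to {\rm TR}$(n,k)$.
\end{lemma}

\begin{proof}
The families $(\varphi_x)$ are the functionals on $\cl A_{sa}\otimes E$ that are positive on $\cl A^+\odot P$. By Hahn--Banach, $P$-interpolation says that all of them are positive on $(\cl A_{sa}\otimes E)\cap(\cl B^+\odot P)$. Since $1\otimes e$ is an interior point of $\cl B^+\odot P$, Krein's theorem shows that this is the condition for a positive extension to exist. For $P_{n,k}$, the element $-\sum x_i\otimes p_i+\sum y_j\otimes p_{n+j}$ is in $\cl B^+\odot P$ exactly when $x_i\leq b\leq y_j$ for some $b\in\cl B$, and in its interior exactly when this can be done with strict inequalities.
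\end{proof}

\subsection{W.r.i.\ and generators}
We use two results.

\begin{theorem}[Kirchberg \cite{Ki}]\label{thm:Ki}
$\cl A$ is w.r.i.\ in $\cl B$ if and only if the map $\cl A\otimes_{\max}\cl C\to\cl B\otimes_{\max}\cl C$ is injective for every C*-algebra $\cl C$.
\end{theorem}

\begin{theorem}[\cite{OA}]\label{thm:gen}
Every von Neumann algebra with separable predual is generated by two self-adjoint elements.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Suppose that there is $n$ with the following property. Whenever $\pi:\cl A\to B(\cl H)$ is a representation such that $1_n\otimes\pi$ is cyclic, and $y_1,y_2\in\pi(\cl A)'$ are positive, $\pi$ has a ucp extension to $\cl B$ whose range commutes with $y_1$ and $y_2$. Then $\cl A$ is w.r.i.\ in $\cl B$.
\end{lemma}

\begin{proof}
We first show that every factor representation $\sigma$ of $\cl A$ has a ucp extension $\Phi:\cl B\to\sigma(\cl A)''$. In type I this is Arveson's theorem \cite{Ar}. Otherwise pass to a cyclic subrepresentation, which does not change $\sigma(\cl A)''$. Its commutant is a factor of type II or III with a faithful normal state, so it has the form $M_n\otimes N$. Thus $\sigma=1_n\otimes\pi$ and $N=\pi(\cl A)'$. A finite set $\cl F\subset N$ generates a von Neumann algebra with separable predual, which by Theorem \ref{thm:gen} is generated by two positive elements. So $\pi$ has a ucp extension commuting with $\cl F$. A point-weak* cluster point over all $\cl F$ takes values in $\pi(\cl A)''\cong\sigma(\cl A)''$.

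If $\sigma\cdot\sigma'$ is an irreducible representation of $\cl A\otimes_{\max}\cl C$, then $\sigma$ is a factor representation and $\Phi\cdot\sigma'$ is a ucp map on $\cl B\otimes_{\max}\cl C$. Hence Theorem \ref{thm:Ki} applies.
\end{proof}

\subsection{Pencils}
A \emph{pencil} in a C*-algebra $N$ is a real linear map $\theta:E\to N_{sa}$. We write $\theta\geq0$ if $\theta(P)\subseteq N^+$; it is enough to check this on $X$. By the Radon--Nikodym theorem, every family $(\varphi_x)$ as above has the form
\begin{equation}\label{eq:RN}
\varphi_x(a)=\langle\pi(a)\theta(x)\xi,\xi\rangle,
\end{equation}
where $(\pi,\xi)$ is the GNS representation of $\varphi_e$ and $\theta$ is a positive pencil in $\pi(\cl A)'$.

\begin{lemma}\label{lem:ext}
Let $\cl A\subseteq\cl B$ have the $P$-Riesz--Arveson property, let $\pi$ be a cyclic representation of $\cl A$ on $\cl H$, and let $\theta\geq0$ be a pencil in $\pi(\cl A)'$. Then there is a bilinear map $(b,x)\mapsto\Psi_b(x)\in B(\cl H)$ on $\cl B\times E$ such that $b\mapsto\Psi_b(p)$ is completely positive for $p\in P$ and $\Psi_a=\pi(a)\theta$ for $a\in\cl A$.
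\end{lemma}

\begin{proof}
Define $(\varphi_x)$ by \eqref{eq:RN} with a cyclic vector $\xi$. Extend it to $\cl B$ and represent the extension in the same way by $(\sigma,\tilde\xi,\tilde\theta)$. The operator $V:\pi(a)\xi\mapsto\sigma(a)\tilde\xi$ is bounded, with $V^*V=\theta(e)$. Put $\Psi_b(x)=V^*\sigma(b)\tilde\theta(x)V$.
\end{proof}

\subsection{A criterion for test cones}
A \emph{matrix pencil} of size $n$ is a nonzero positive pencil $\theta$ in $M_n$. Its \emph{zeros} are the points $p\in X$ at which $\theta(p)$ is singular. Let $K(p)$ be the projection onto $\ker\theta(p)$, let $k(p)$ be its rank, and put $m=\sum_{p\in X}k(p)$. We call $\theta$
\begin{itemize}
\item \emph{extreme} if every pencil $\psi$ with $0\leq\psi\leq\theta$ is a multiple of $\theta$;
\item \emph{independent} if the subspaces $p\otimes\ker\theta(p)$ of $E\otimes\bb C^n$ are linearly independent;
\item \emph{sharp} at a zero $q$ if $\theta(p)\geq c|p-q|$ for some $c>0$ and all $p\in X$ near $q$.
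\end{itemize}
Independence means that there are finitely many zeros and that the values $\beta(p)K(p)$ of a linear map $\beta$ on $E$ can be prescribed arbitrarily at them. Sharpness is automatic at isolated points of $X$. Two matrix pencils are \emph{compatible} if both are independent and both are sharp at every common zero. For such a pair put
$$\chi(\theta_0,\theta_1)=n_0m_1+n_1m_0-d\,n_0n_1-\sum_{p\in X}k_0(p)k_1(p).$$
Up to sign, this number plays the part of the Euler form in the representation theory of quivers.

\begin{theorem}\label{thm:crit}
$P$ is a test cone if it has either
\begin{enumerate}
\item[(i)] two compatible extreme matrix pencils with $\chi(\theta_0,\theta_1)\geq2$, or
\item[(ii)] three pairwise compatible extreme matrix pencils with $\chi(\theta_0,\theta_1)\geq1$, $\chi(\theta_0,\theta_2)\geq1$ and $\chi(\theta_1,\theta_2)\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
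\emph{Step 1: counting relations.} For a compatible pair $\theta_0,\theta_1$ let $Z$ be the union of their zero sets. Let $\cl Y$ be the space of families $(r,l)=(r_p,l_p)_{p\in Z}$ of $n_0\times n_1$ matrices such that, at each $p$,
$$r=rK_1,\qquad l=K_0l,\qquad K_0r=lK_1.$$
For a linear map $\beta$ from $E$ to the $n_0\times n_1$ matrices put $\rho(\beta)=(\beta K_1,K_0\beta)\in\cl Y$. Let $\Omega\subseteq\cl Y^*$ be the annihilator of the range of $\rho$. Counting complex dimensions gives
$$\dim\Omega=\chi(\theta_0,\theta_1)+\dim\ker\rho.$$
Both terms are symmetric in the pair and additive under direct sums. If $0\leq\psi\leq\theta_0\oplus\theta_1$, the off-diagonal block of $\psi$ lies in $\ker\rho$. So if both pencils are extreme and $\rho$ is injective, these $\psi$ span a two-dimensional space.

Consequently we may assume that we have a compatible pair such that $\theta_0$ is extreme, $\dim\Omega\geq2$, and the pencils between $0$ and $\theta_1$ span a real space $\cl V$ of dimension at most two. In (i) this is clear. In (ii), if $\rho$ has a kernel for $(\theta_0,\theta_1)$ or $(\theta_0,\theta_2)$, take that pair. Otherwise take $(\theta_0,\theta_1\oplus\theta_2)$ if $\rho$ is injective for $(\theta_1,\theta_2)$, and $(\theta_1,\theta_0\oplus\theta_2)$ if it is not.

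\smallskip
\emph{Step 2: two relations.} Since $\theta_1$ is independent, $\cl Y$ is spanned by the range of $\rho$ and the elements $(0,l)$. So $\omega\in\Omega$ is determined by the matrices $\zeta_p=(1-K_1(p))\zeta_pK_0(p)$ for which $\omega(0,l)=\sum_p\tr(l_p\zeta_p)$. Each $\psi\in\cl V$ defines a Hermitian form
$$[\omega,\omega']_\psi=\sum_{p\in Z}\tr\big(\zeta_p'^{\,*}\psi(p)\zeta_p\big)$$
on $\Omega$, which is positive definite for $\psi=\theta_1$. By simultaneous diagonalization there are $\omega_1,\omega_2\in\Omega$, with matrices $\zeta_1,\zeta_2$, that are orthonormal for $\theta_1$ and orthogonal for every $\psi\in\cl V$. Since $\theta_0$ is independent, there are linear maps $\beta_i$ with $K_0\beta_i=\zeta_i^*\theta_1$ on $Z$. Then $K_0\beta_iK_1=0$ on $Z$, and
\begin{equation}\label{eq:dualbasis}
\omega_j(\beta_iK_1,0)=-\omega_j(0,K_0\beta_i)=-\delta_{ij}.
\end{equation}

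\emph{Step 3: a perturbation.} Let $\cl A\subseteq\cl B$ have the $P$-Riesz--Arveson property. Let $\pi,y_1,y_2$ be as in Lemma \ref{lem:reduction}, with $n=n_0+n_1$. Define pencils in $M_n\otimes\pi(\cl A)'$ by
$$\theta=(\theta_0\oplus\theta_1)\otimes1,\qquad
\alpha=\begin{pmatrix}0&\beta\\ \beta^*&0\end{pmatrix},\quad\text{where }\beta=\beta_1\otimes y_1+\beta_2\otimes y_2,$$
and put $K=(K_0\oplus K_1)\otimes1$. By independence there is a pencil $\gamma$ with $K\gamma K=K\alpha\theta^+\alpha K$ on $Z$. We claim that for each $\delta>0$ the pencil
$$\theta_{\epsilon,\delta}=\theta+\epsilon\alpha+\epsilon^2(\gamma+\delta u)$$
is positive when $\epsilon>0$ is small.

By compactness it is enough to check this near each $q\in Z$. Let $Q(p)$ be the spectral projection of $\theta(p)$ for the eigenvalues near $0$. It is block diagonal and smooth in $p$, and $Q(q)=K(q)$. If $q$ is not a common zero, then $Q\alpha Q=0$. If it is, then $Q\alpha Q=O(|p-q|)$ while $\theta\geq c|p-q|$. In both cases $Q(\theta+\epsilon\alpha)Q\geq0$ for small $\epsilon$. On the range of $1-Q$ the pencil is bounded below, and the Schur complement on the range of $Q$ is
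$$Q(\theta+\epsilon\alpha)Q+\epsilon^2Q\big(\gamma+\delta-\alpha(1-Q)\theta^+\alpha\big)Q+O(\epsilon^3),$$
uniformly near $q$. The coefficient of $\epsilon^2$ is continuous and equals $\delta K$ at $q$. This proves the claim.

At a point of $Z$ put $w=K-\epsilon\theta^+\alpha K$. Expanding the product gives
\begin{equation}\label{eq:slack}
w^*\theta_{\epsilon,\delta}\,w=\epsilon^2\delta K+O(\epsilon^3),
\end{equation}
uniformly for $\delta\leq1$.

\smallskip
\emph{Step 4: the limit.} Choose $\delta_\nu,\epsilon_\nu\to0$ with $\theta_{\epsilon_\nu,\delta_\nu}\geq0$. Let $\Psi^\nu$ be given by Lemma \ref{lem:ext} for this pencil and the representation $1_n\otimes\pi$, and let $\Psi$ be the pointwise weak* limit along a free ultrafilter. Fix $b\in\cl B$ with $0\leq b\leq1$, and write $\Psi^\nu_{ij}$ and $\Psi_{ij}$, $i,j\in\{0,1\}$, for the blocks of $\Psi^\nu_b$ and $\Psi_b$.

We have $0\leq\Psi_b\leq\theta$. Slicing by vector states of $\cl H$ shows that $\Psi_{00}=\theta_0\otimes\Phi(b)$ and $\Psi_{11}\in\cl V\otimes B(\cl H)_{sa}$. The map $\Phi$ so defined is a ucp extension of $\pi$. Since $0\leq\Psi^\nu_b\leq\theta_{\epsilon_\nu,\delta_\nu}$, \eqref{eq:slack} gives $\|\Psi_b^\nu w\|=o(\epsilon_\nu)$ on $Z$. Hence $\epsilon_\nu^{-1}\Psi^\nu_bK\to\Psi_b\theta^+\alpha K$. The two off-diagonal blocks of this relation read
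$$\epsilon_\nu^{-1}\Psi^\nu_{01}K_1\to\sum_i\beta_iK_1\otimes\Phi(b)y_i,\qquad
\epsilon_\nu^{-1}K_0\Psi^\nu_{01}\to\sum_i(\zeta_i^*\otimes y_i)\Psi_{11}.$$
The two left sides form an element of $(\operatorname{ran}\rho)\otimes B(\cl H)$, which $\omega_j\otimes\mathrm{id}$ annihilates. By \eqref{eq:dualbasis} and the orthogonality of $\omega_1$ and $\omega_2$ we get
$$\Phi(b)y_j=y_jT_j,\qquad\text{where }T_j=[\omega_j,\omega_j]_{\Psi_{11}}\in B(\cl H)_{sa}.$$
So $\Phi(b)y_j^2=y_jT_jy_j$ is self-adjoint. Thus $\Phi(b)$ commutes with $y_j^2$, and hence with $y_j$. Lemmas \ref{lem:reduction} and \ref{lem:dual} finish the proof.
\end{proof}

\begin{remark}\label{rem:matricial}
Theorem \ref{thm:gen} is not needed if $M_r(\cl A)\subseteq M_r(\cl B)$ has the $P$-Riesz--Arveson property for all $r$. Given $\pi$ and $\cl F$ as in the proof of Lemma \ref{lem:reduction}, it is elementary that $M_r(W^*(\cl F))$ is generated by two positive elements for large $r$. Apply Steps 3 and 4 to these elements and to the representation $\mathrm{id}_r\otimes1_r\otimes\pi$ of $M_r(\cl A)$. Then restrict to $1\otimes\cl B$ and compress to $\cl H$.
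\end{remark}

\subsection{Dilations in dimension three}
Now let $P\subset\bb R^3$ be piecewise smooth. The points of the curved components of $\partial L\setminus\Sigma$ are called \emph{regular}, and a connected open set of them is a \emph{regular arc}. Thus $X$ consists of $\Sigma$ and the regular points. For regular $a$ let $t_a$ be a linear form, nonnegative on $L$, that defines the tangent at $a$. It vanishes on $L$ only at $a$.

A matrix pencil $\theta$ of size $n$ is \emph{standard} if
\begin{itemize}
\item it is extreme and independent, with $m=2n-1$, and it is sharp at its zeros in $\Sigma$;
\item at each regular zero the kernel is one-dimensional and $\det\theta$ vanishes to order exactly two along $\partial L$;
\item the kernels at the regular zeros span $\bb C^n$.
\end{itemize}
Each $t_a$ is standard of size one.

Let $\theta$ be standard. The linear maps $\beta:E\to\bb C^n$ with $K\beta=0$ at all zeros form a space of dimension $3n-m=n+1$. Fix one that is not of the form $\theta(\cdot)v$. For a linear form $\ell$ put
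$$\Theta_\ell=\begin{pmatrix}\theta&\beta\\ \beta^*&\ell\end{pmatrix}.$$
At the points of $X$ that are not zeros, put $F=\beta^*\theta^{-1}\beta$. There we have
\begin{equation}\label{eq:schur}
\Theta_\ell=S^*\big(\theta\oplus(\ell-F)\big)S,\qquad S=\begin{pmatrix}1&\theta^{-1}\beta\\0&1\end{pmatrix}.
\end{equation}
Subtracting $\theta(\cdot)v$ from $\beta$ changes $F$ by a linear form and the pencils $\Theta_\ell$ by a constant congruence. So for any one point $q\in X$ we may assume $\beta(q)=0$.

\begin{lemma}\label{lem:F}
$F$ extends to a continuous function on $X$ that is smooth on regular arcs and has one-sided derivatives at their ends. We have $F\geq\beta^*\theta^+\beta$, with equality except possibly at regular zeros. Moreover $\theta^+\beta$ is bounded near $\Sigma$.
\end{lemma}

\begin{proof}
Write $F=\beta^*\operatorname{adj}(\theta)\beta/\det\theta$. The numerator is nonnegative and vanishes at each regular zero, hence to second order. So $F$ is smooth there. The inequality holds because $\beta^*\theta^+\beta=\sup_v(2\operatorname{Re}\langle\beta,v\rangle-\langle\theta v,v\rangle)$ is lower semicontinuous.

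Let $q\in\Sigma$ be a zero. Assume $\beta(q)=0$ and put $F(q)=0$. On an adjacent arc write $p=q+sv_s$, where $s=|p-q|$ and $v_s\to v$. By sharpness $K(q)\theta(v)K(q)$ is positive definite on $\ker\theta(q)$, so block inversion shows that $s\theta(p)^{-1}$ converges as $s\to0$. Since $\beta(p)=s\beta(v_s)$, both $\theta(p)^{-1}\beta(p)$ and $F(p)/s$ converge.
\end{proof}

A \emph{majorant} is a linear form $\ell$ with $\ell\geq F$ on $X$. It \emph{touches} at the points of $X$ where $\ell=F$. These form its \emph{contact set}, whose convex hull is its \emph{contact hull}. On its contact hull $\ell$ is at most every other majorant. Every interior point of $L$ lies in some contact hull: take a supporting plane of the concave envelope of $F$.

For a majorant $\ell$ the pencil $\Theta_\ell$ is positive, and it is singular at all zeros of $\theta$. It is invertible on the interior of $L$. Indeed, a kernel vector at an interior point would be annihilated by every $\Theta_\ell(x)$, and then $\beta$ would have the form $\theta(\cdot)v$.

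Fix a countable set $D$ of regular points. We call a majorant \emph{good} if
\begin{itemize}
\item it touches at exactly two points, at least one of which is regular;
\item neither point is in $D$ or is a regular zero of $\theta$;
\item $\ell-F$ has positive second derivative at a regular contact point, and is at least $c|p-q|$, with $c>0$, near a contact point $q\in\Sigma$.
\end{itemize}

\begin{lemma}\label{lem:dilate}
If $\ell$ is good, then $\Theta_\ell$ is standard. Its kernel dimensions are those of $\theta$, increased by one at the two contact points.
\end{lemma}

\begin{proof}
Let $a,b$ be the contact points, with $a$ regular. By Lemma \ref{lem:F} the kernel of $\Theta_\ell(p)$ is $\ker\theta(p)\oplus0$, enlarged at $a$ and $b$ by the vector $(-\theta^+\beta,1)$. Independence and the spanning condition follow by looking at the last coordinate. Sharpness and the order of vanishing follow from \eqref{eq:schur} and Lemma \ref{lem:F}.

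Let $0\leq\psi\leq\Theta_\ell$. Since $\theta$ is extreme, for some $s\in[0,1]$ we have
$$\psi-s\Theta_\ell=\begin{pmatrix}0&\beta'\\ \beta'^*&\ell'\end{pmatrix}.$$
This pencil lies between $\pm\Theta_\ell$ and annihilates the kernels of $\Theta_\ell$. The new kernel vectors give $\beta'(a)=\beta'(b)=0$. So $\beta'=\lambda v$, where $v\in\bb C^n$ and $\lambda$ defines the line through $a$ and $b$. This line meets $X$ nowhere else, so $v$ is orthogonal to the kernels at the regular zeros of $\theta$. Hence $v=0$. Now $\ell'(b)=0$, and $|\ell'|\leq\ell-F$ near $a$. The latter makes $\ell'$ a multiple of $t_a$, so $\ell'=0$.
\end{proof}

For regular $a$ let $o_a$ be the linear form that agrees with $F$ to second order at $a$ along $\partial L$. Let $U$ be the open set of regular points $a$ for which $o_a$ is not a majorant. The function $(F-o_a)/t_a$ is continuous on $X$, with value $0$ at $a$. Let $c(a)$ be its maximum and put
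$$\ell_a=o_a+c(a)t_a.$$
The majorants that touch at $a$ are the forms $o_a+ct_a$ with $c\geq c(a)$. So $\ell_a$ is the only one among them that can touch anywhere else.

\begin{lemma}\label{lem:roof}
For almost every $a\in U$ the majorant $\ell_a$ is good. If a regular arc $J$ does not meet $U$, then some majorant equals $F$ on $J$.
\end{lemma}

\begin{proof}
If $a\notin U$, then $o_a-F\geq0$, so its third derivative also vanishes at $a$. Differentiating the three equations that define $o_a$ shows that $a\mapsto o_a$ has derivative zero at such a point. This gives the second assertion. It also shows that $\{o_a:a\notin U\}$ has one-dimensional Hausdorff measure zero.

For $a\in U$ we have $c(a)>0$. So $\ell_a$ has a second contact point, and $\ell_a-F$ has positive second derivative at $a$. It can fail to be good in four ways.
\begin{itemize}
\item It touches at three or more points. The contact hulls of such majorants have disjoint nonempty interiors, so there are countably many.
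\item It touches at a point $b$ that is in $D$ or is a regular zero of $\theta$. Then it is one of the countably many $\ell_b$.
\item It touches at $q\in\Sigma$, and a one-sided derivative of $\ell_a-F$ vanishes there. Two majorants with this property along the same arc differ by a form defining a supporting line at $q$. Such a line contains no regular point, so only the smaller majorant can have a regular contact point. This leaves finitely many.
\item The second derivative vanishes at a regular contact point $b$. Then it is $o_b$ with $b\notin U$.
\end{itemize}
So the $\ell_a$ with $a\in U$ that are not good lie in a set $\cl N$ of one-dimensional measure zero. By the implicit function theorem, the pairs $(\ell,a)$ for which $a$ is a nondegenerate critical point of $\ell-F$ are covered by countably many graphs $a=\phi_i(\ell)$ of smooth functions. The exceptional points $a$ therefore lie in the null set $\bigcup_i\phi_i(\cl N)$.
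\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:always}]
We verify $P$-interpolation. Let $x\in\cl A_{sa}\otimes E$ lie in $\cl B^+\odot P$.

\smallskip
\emph{Operator convex functions.} After adding a small multiple of $1\otimes e$, we may write
$$x=(a_0,a_1,a_2)=\sum_ib_i\otimes(1,t_i,z_i)$$
with $b_i\geq0$, $t_i\in I$, $z_i\geq f(t_i)$ and $a_0$ invertible. Conjugating by $a_0^{-1/2}$, we may assume $a_0=1$. Jensen's operator inequality \cite{HP} gives $f(a_1)\leq\sum f(t_i)b_i\leq a_2$. Now
$$x=(1,a_1,f(a_1))+(a_2-f(a_1))\otimes(0,0,1).$$
The first term is in the closure of $\cl A^+\odot P$, as one sees from partitions of unity on the spectrum of $a_1$.

\smallskip
\emph{Four points, or an arc and two points.} The first case is TR$(2,2)$, which holds for every inclusion by \cite[Theorem 0.3]{K2}. In the second we may take $P=P'+\bb R_+(1,0,0)$, where $P'$ is the cone in (a) for $f(t)=t^2$ on $(t_1,t_2)$ and $0<t_1<t_2<\infty$. After a small perturbation, $x=(a_0,a_1,a_2)$ and there is $w\in\cl B$ such that $w<a_0$ and $(w,a_1,a_2)$ is interior to $\cl B^+\odot P'$. Then $t_1w<a_1<t_2w$ and $\left(\begin{smallmatrix}w&a_1\\a_1&a_2\end{smallmatrix}\right)>0$. So $a_2>0$, and the conditions on $w$ become
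$$a_1a_2^{-1}a_1,\ \ t_2^{-1}a_1\ <\ w\ <\ a_0,\ \ t_1^{-1}a_1.$$
By TR$(2,2)$ they have a solution $w\in\cl A$. For this $w$, the element $s=w^{-1/2}a_1w^{-1/2}$ has spectrum in $(t_1,t_2)$ and $s^2\leq w^{-1/2}a_2w^{-1/2}$. As above, $(w,a_1,a_2)$ is in the closure of $\cl A^+\odot P'$, and we are done.

\smallskip
\emph{Two arcs, or the oval of a cubic.} Let $\Gamma$ be the complex conic or cubic, and let $r$ be its degree. There is a torus $Y=\bb C/(\bb Z+2i\tau\bb Z)$ with a double cover $\iota:Y\to\Gamma$ such that $\iota$ commutes with complex conjugation and $\iota^{-1}(X)$ consists of the two circles $\operatorname{Im}w\in\tau\bb Z$. For the conic, take the cover branched at the four endpoints, with the real structure whose real points lie over the two arcs. For the cubic, write $\Gamma=\bb C/(\bb Z+i\tau\bb Z)$ with oval $\bb R/\bb Z$, and take the quotient map.

We must show that the functional defined by \eqref{eq:RN} is nonnegative at $x$. We may assume that $\theta\geq\epsilon u$ for some $\epsilon>0$. The algebra $N=\theta(E)''$ has a faithful normal state, hence a separable predual, so it can be represented on a separable Hilbert space. Consider the $N$-valued elliptic function $W=(\theta/u)\circ\iota$. Its poles are bounded by the divisor of $u\circ\iota$. This divisor has the form $\Delta+\bar\Delta$, where $\Delta$ has degree $r$ and lies in $-\tau<\operatorname{Im}w<0$.

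On the boundary of the strip $0<\operatorname{Im}w<\tau$ the function $W$ is bounded and at least $\epsilon$. By the operator Szeg\H{o} theorem \cite{De}, \cite{RR}, there is a bounded holomorphic $G$ on the strip, with bounded inverse, such that $G^*G=W$ almost everywhere on the boundary. It is unique up to a constant unitary factor on the left. Normalize it by $G(i\tau/2)>0$. By uniqueness $G$ commutes with $N'$, and $G(w+1)=e^{2\pi iH}G(w)$ for some $H\in N$ with $0\leq H\leq1$.

For $-\tau<\operatorname{Im}w<0$ put $G(w)=(G(\bar w)^*)^{-1}W(w)$. The boundary values match on both edges. By Morera's theorem $G$ extends to a meromorphic function of period $2i\tau$, with poles bounded by $\Delta$. Let $\vartheta$ be a product of $r$ translates of Jacobi's theta function with zero divisor $\Delta$, so that
$$\vartheta(w+1)=\vartheta(w),\qquad\vartheta(w+2i\tau)=c\,e^{-2\pi irw}\vartheta(w)$$
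for a constant $c\neq0$. Then $\vartheta G$ is entire. Its Fourier expansion satisfies
$$\vartheta(w)G(w)=\sum_{k\in\bb Z}e^{2\pi i(k+H)w}G_k,\qquad c\,G_{k+r}=e^{-4\pi\tau(k+H)}G_k.$$
Solving the recursion gives
$$G(w)=\sum_{j=0}^{r-1}g_j(w,H)G_j.$$
Here the scalar functions $g_j(w,h)$ are continuous in $h\in[0,1]$. In $w$ they are meromorphic with poles bounded by $\Delta$, have period $2i\tau$, and are multiplied by $e^{2\pi ih}$ under $w\mapsto w+1$.

Hence $\overline{g_j(\bar w,h)}\,g_l(w,h)$ is an elliptic function with poles bounded by $\Delta+\bar\Delta$. Its average over the fibres of $\iota$ is a rational function on $\Gamma$ with poles bounded by the divisor of $u$. By Riemann--Roch this average is $\eta_{jl}(\cdot)(h)/u$ for a complex linear form $\eta_{jl}(\cdot)(h)$. The matrix $\eta=(\eta_{jl})$ is positive on $X$. So it is a positive pencil in the nuclear algebra $\cl D=M_r(C[0,1])$. Averaging $W=G^*G$ gives $\theta=\phi\circ\eta$, where
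$$\phi:\cl D\to N,\qquad\phi((f_{jl}))=\sum_{j,l}G_j^*f_{jl}(H)G_l,$$
is completely positive. The element $(\mathrm{id}\otimes\eta)(x)$ is positive in $\cl B\otimes\cl D$, hence in $\cl A\otimes\cl D$. It remains to apply the positive functional $a\otimes y\mapsto\langle\pi(a)\phi(y)\xi,\xi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be piecewise smooth and not a test cone, so that neither configuration of Theorem \ref{thm:crit} exists. We show that $P$ is listed in Theorem \ref{thm:always}.

\smallskip
\emph{Edges.} The nonnegative linear form defining an edge of $L$ is an extreme independent pencil with $n=1$ and $m=2$. A common endpoint of two edges is isolated in $X$. Two disjoint edges have $\chi=1$, and two adjacent edges have $\chi=0$. Hence no edge is disjoint from two others. In particular, if $L$ is a polygon, then it is a triangle, which is (a) with $f=0$, or a quadrilateral, which is (b). From now on we assume that there are regular points.

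\smallskip
\emph{Conics through three points of $\Sigma$.} Call a regular point $a$ \emph{special} if, for the standard pencil $t_a$, some majorant $\ell$ has a contact set $T\subseteq\Sigma$ with $|T|\geq3$. We claim that there are only finitely many special points.

Otherwise infinitely many of them share the same $T$. The quadratic forms $Q_a=\det\Theta_\ell$ are nonnegative on $X$ and vanish there exactly on $T\cup\{a\}$. No three of them lie in a two-dimensional space: one would be a positive combination of the other two, and these would vanish at its regular zero. The quadratic forms vanishing at four given points of $X$ form a two-dimensional space. So do those vanishing at three given points and in a given direction at one of them. Hence $|T|=3$, and all but finitely many of the pencils $\Theta_\ell$ are sharp on $T$. They are independent and extreme, as in Lemma \ref{lem:dilate}: now $\beta'$ and $\ell'$ vanish at three linearly independent points. Any two of them have $\chi=8+8-12-3=1$. This contradicts Theorem \ref{thm:crit}(ii).

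\smallskip
\emph{The set $D$.} Let $\mathfrak C$ be the set of irreducible algebraic curves that contain a regular arc. It is countable. The \emph{type} of a standard pencil is the tuple $(n,(k(q))_{q\in\Sigma})$. Call a type \emph{free} if, for every finite set of regular points, some standard pencil of that type has no zero in the set. For each type that is not free, choose a finite set witnessing this. Let $D$ be the countable set consisting of all these points, the special points, and the regular points that lie on two members of $\mathfrak C$. Good majorants are taken with respect to this $D$.

A standard pencil with no zero in $D$ has a free type. So there are three pencils of its type, no two of which have a common regular zero. Any two of them have $\chi=n^2-2n-\sum_{q\in\Sigma}k(q)^2$. By Theorem \ref{thm:crit}(ii),
\begin{equation}\label{eq:star}
\sum_{q\in\Sigma}k(q)^2\geq n^2-2n\quad\text{for every standard pencil with no zero in }D.
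\end{equation}
Fix a regular point $p_0\notin D$. Let $F_0$, $U_0$ and $\ell_a^0$ be the objects attached to the pencil $t_{p_0}$. Since $p_0$ is not special, we have:
\begin{equation}\label{eq:cover}
\parbox{0.8\textwidth}{an interior point of $L$ that is on no line through two points of $\Sigma$ lies in the contact hull of $\ell^0_a$ for some regular $a$.}
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $U_0$ is empty.} By Lemma \ref{lem:roof}, each regular arc lies on a conic $\det\Theta_\ell=0$ through $p_0$. Since $p_0\notin D$, this conic is the same for all arcs. So one majorant $\ell$ touches at all regular points. By \eqref{eq:cover} its contact hull is $L$. Hence $X$ lies on the boundary of the circular cone $\{\Theta_\ell\geq0\}$.

The boundary points of $X$ in the conic are the endpoints of the edges. If there were five or more, the edges would form one chain of at least four edges, or several chains with at least three edges in all. Some edge would then be disjoint from two others. If there are four, we are in (b). If there are fewer, then $X$ is the conic, an arc, or an arc and a point. These are (a) with $f(t)=t^2$.

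\smallskip
\emph{Case 2: some good majorant of $F_0$ has two regular contact points.} Lemma \ref{lem:dilate} gives a standard pencil $\theta$ of size two with three regular zeros, none in $D$. Its type is free, so there is a second one with different zeros. These two have $\chi=0$, and each would have $\chi=1$ with an edge. So $L$ has no edges.

A good majorant for $\theta$ would give a standard pencil with $n=3$ and $\sum_{q\in\Sigma}k(q)^2\leq1$, contrary to \eqref{eq:star}. By Lemma \ref{lem:roof}, each regular arc lies on a cubic $\det\Theta_\ell=0$ that passes through the three zeros of $\theta$ and misses the interior of $L$. If this cubic is reducible, it consists of a conic containing the arc and a supporting line, and the line contains at most one of the zeros. So each regular arc lies on a member of $\mathfrak C$ of degree at most three that contains two of the three zeros. Any two of these curves share a zero, and therefore coincide.

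Thus $\partial L$ lies on one irreducible conic or cubic. A conic gives (a), and a nonsingular cubic gives (c). A singular irreducible cubic contains the boundary of a convex body only if it has a node with real branches, and the boundary is then its loop. All such cubics are projectively equivalent. This is (a) with $f(t)=1/t+1/(1-t)$ on $(0,1)$.

\smallskip
\emph{Case 3: $U_0$ is not empty, and every good majorant of $F_0$ touches in $\Sigma$.} Let $\Sigma_0$ be the set of points of $\Sigma$ at which uncountably many of these majorants touch. It is not empty, by Lemma \ref{lem:roof}. Fix $q\in\Sigma_0$ and choose coordinates $(x_0,x_1,x_2)$ with $q=(0,0,1)$ and $x_0\geq0$ on $P$. The interior of $P$ is the cone over
$$\{(1,t,z):t\in I,\ z>f(t)\}$$
for a convex function $f$ on an open interval $I$. Up to finitely many points, the graph of $f$ consists of the regular points and the edges that do not contain $q$. We shall show that $f$ is operator convex for a suitable choice of $q$.

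Let $\theta$ be a matrix pencil that is invertible on the interior of $P$ and has rank one at $q$. After a congruence,
$$\theta(1,t,z)=\begin{pmatrix}\kappa(t)&g(t)\\g(t)^*&z+h(t)\end{pmatrix},$$
where $\kappa,g,h$ are affine and $\kappa>0$ on $I$. Then
$$\det\theta=\det\kappa\cdot(z-R(t)),\qquad R=g^*\kappa^{-1}g-h.$$
We have $R\leq f$, with equality at the regular zeros of $\theta$. The function $R$ is operator convex on $I$, because for $T$ with spectrum in $I$ the inequality $R(T)\leq Z$ is equivalent to the linear inequality $\theta(1,T,Z)\geq0$. As a form in $(x_0,x_1)$, $\det\kappa$ is a product of real linear factors, and these define supporting lines at $q$.

Call $\theta$ a \emph{$q$-pencil} if in addition it is standard, it has no zeros in $D\cup(\Sigma\setminus\{q\})$, and no factor of $\det\kappa$ defines a tangent line at $q$ of a member of $\mathfrak C$. A $q$-pencil of size $n$ has $n$ regular zeros, and $t_{p_0}$ is a $q$-pencil. We normalize $\beta(q)=0$, so that $\Theta_\ell(q)=\theta(q)\oplus\ell(q)$.

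\smallskip
\emph{Claim A. If $\theta$ is a $q$-pencil, then so is $\Theta_\ell$ for all but countably many good majorants $\ell$ that touch at $q$.}

Only the condition on tangent lines needs proof. There are countably many such lines, and only supporting lines matter. Let one of them be spanned by $q$ and $v$. The new block $\kappa'$ is $\kappa$ bordered by one row and column, with corner entry $\ell$. Since $\det\kappa(v)\neq0$, the equation $\det\kappa'(v)=0$ determines $\ell(v)$. Two majorants that agree at $q$ and $v$ differ by a form defining this supporting line, so at most one of them is good.

\smallskip
\emph{Claim B. Let $\theta$ be a $q$-pencil of size $n\geq2$. A majorant $\ell$ that is good, or that equals $F$ on a regular arc, touches at $q$.}

Suppose that $\ell(q)>0$. If $\ell$ is good, then $\Theta_\ell$ has
$$\sum_{p\in\Sigma}k(p)^2\leq(n-1)^2+1<(n+1)^2-2(n+1),$$
contrary to \eqref{eq:star}. So let $\ell=F$ on a regular arc. Then $\det\Theta_\ell$ has an irreducible factor $Q$ that defines a member of $\mathfrak C$. Now $\det\Theta_\ell$ has degree two in $x_2$, and its leading coefficient is a positive multiple of $\det\kappa$. By the condition on tangent lines, $Q(q)\neq0$. So $Q$ is quadratic, and after scaling, $\det\Theta_\ell=Q\det\kappa$ with $Q(q)>0$.

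Thus $Q(1,t,z)$ is the determinant of the Schur complement of $\kappa$ in $\Theta_\ell$. This is a Hermitian $2\times2$ matrix with a diagonal entry $z-R(t)$. Therefore $Q(1,t,R(t))\leq0$ for all but finitely many real $t$, and the real graph of $R$ cannot accumulate at $q$ in the projective plane. As $R$ is rational and can have only real poles, it is affine. But $R\leq f$ with equality at $n\geq2$ regular points, which is impossible. This proves Claim B.

\smallskip
By Claim A there is a $q$-pencil $\theta_2$ of size two with $p_0$ as a zero. Let $\Gamma$ be the member of $\mathfrak C$ through $p_0$, if there is one. Choose regular arcs $J_2,J_3,\dots$ that form a base for the topology of the set of regular points. If $\Gamma$ exists and does not contain all regular points, take $J_2$ disjoint from $\Gamma$. Given the $q$-pencil $\theta_n$, Lemma \ref{lem:roof} and the two claims leave two possibilities. Either $\theta_n$ dilates to a $q$-pencil $\theta_{n+1}$ with a new zero in $J_n$, and we continue. Or some majorant $\ell$ touches at $q$ and along $J_n$, and we stop.

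Suppose that we never stop. The associated operator convex functions $R_n$ lie between $f$ and its tangent at $p_0$. A subsequence converges locally uniformly on $I$, and the limit $R$ is operator convex and equals $f$ at all regular points.

Suppose that we stop. Let $R$ be the function associated with $\Theta_\ell$. Its graph defines a member of $\mathfrak C$ that passes through $p_0$ and meets $J_2$. So this curve is $\Gamma$, and it contains all regular points. Again $R$ is operator convex and equals $f$ at all regular points.

It therefore remains to find $q\in\Sigma_0$ that lies on every edge. Suppose first that $\theta_3$ is reached for some $q\in\Sigma_0$. An edge not containing $q$ would have $\chi=5+6-9=2$ with $\theta_3$. By Theorem \ref{thm:crit}(i) there is no such edge.

Suppose now that we stop at $n=2$ for every $q\in\Sigma_0$. Then $\Gamma$ is a component of a cubic with a double point at $q$, and it has degree one in $x_2$. If it were a conic, it would meet the conic $\det\theta_2=0$ at $q$ and be tangent to it at two regular points. The two would coincide, whereas $\theta_2$ has finitely many zeros. So $\Gamma$ is an irreducible cubic, singular at $q$. It has only one singular point, so $\Sigma_0=\{q\}$. No regular arc lies on a conic, so $U_0$ is dense among the regular points. Hence $\ell^0_{a'}$ has contact set $\{q,a'\}$ for a dense set of regular points $a'$.

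Assume that some edge does not contain $q$. By \eqref{eq:cover}, some point $y$ inside the triangle spanned by $q$ and this edge lies in the contact hull of $\ell^0_a$ for a regular $a$. The segment $[a,y]$ crosses the open segment $(q,a')$ for one of the points $a'\neq a$ above. At the crossing point $\ell_a^0\leq\ell_{a'}^0$, while at $q$ and $a'$ the reverse inequality holds. So $\ell^0_a$ touches at $a'$, and $\ell^0_a=\ell^0_{a'}$. But $\ell^0_{a'}$ does not touch at $a$. This contradiction shows that every edge contains $q$. Hence $f=R$, and $P$ is in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Here $X$ is the finite set of vertices. The nonnegative linear form defining a facet is an extreme independent pencil with $n=1$ and $m=d-1$. Two distinct facets with $j$ common vertices have $\chi=d-2-j\geq0$, and $\chi\geq1$ unless they are adjacent. Each facet has exactly $d-1$ neighbours. So Theorem \ref{thm:crit}(ii) applies as soon as there are $d+2$ facets.

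For $d=3$ this is the hypothesis. By Barnette's theorem \cite{Ba}, a simplicial polytope of dimension $d-1$ with $v$ vertices has at least $(d-2)v-d(d-3)$ facets. For $d\geq4$ and $v\geq d+1$ this is at least $2d-2\geq d+2$.

Finally, for $n,k\geq2$ the cone $P_{n,k}$ has $n+k$ extreme rays in dimension $n+k-1$, and any $n+k-1$ of them are linearly independent. So its base is simplicial and not a simplex, and it is a quadrilateral only if $n=k=2$. The last assertion now follows from Lemma \ref{lem:dual}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} J. Agler, \emph{Rational dilation on an annulus}, Ann. of Math. 121 (1985), 537--563.
\bibitem{An} T. Ando, \emph{Structure of operators with numerical radius one}, Acta Sci. Math. (Szeged) 34 (1973), 11--15.
\bibitem{Ar} W. B. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math. 123 (1969), 141--224.
\bibitem{Ba} D. Barnette, \emph{The minimum number of vertices of a simple polytope}, Israel J. Math. 10 (1971), 121--125.
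\bibitem{De} A. Devinatz, \emph{The factorization of operator valued functions}, Ann. of Math. 73 (1961), 458--495.
\bibitem{DR} A. Dor-On and T. Russell, \emph{On C*-nuclearity of graph operator systems}, with an appendix by A. Kavruk, arXiv:2610.01676.
\bibitem{EH} E. Evert and J. W. Helton, \emph{Arveson extreme points span free spectrahedra}, Math. Ann. 375 (2019), 629--653.
\bibitem{FKPT} D. Farenick, A. S. Kavruk, V. I. Paulsen and I. G. Todorov, \emph{Characterisations of the weak expectation property}, arXiv:1307.1055.
\bibitem{HP} F. Hansen and G. K. Pedersen, \emph{Jensen's operator inequality}, Bull. London Math. Soc. 35 (2003), 553--564.
\bibitem{K1} A. S. Kavruk, \emph{The weak expectation property and Riesz interpolation}, arXiv:1201.5414.
\bibitem{K2} A. S. Kavruk, \emph{Relative weak injectivity for C*-algebras}, arXiv:1610.08599.
\bibitem{Ki} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group C*-algebras}, Invent. Math. 112 (1993), 449--489.
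\bibitem{KS} M. Kummer and R. Sinn, \emph{Hyperbolic secant varieties of M-curves}, arXiv:2002.00486.
\bibitem{La} C. Lance, \emph{On nuclear C*-algebras}, J. Funct. Anal. 12 (1973), 157--176.
\bibitem{Lu} M. Lupini, \emph{An intrinsic order-theoretic characterization of the weak expectation property}, arXiv:1708.03701.
\bibitem{Mi} C. Mikl\'os, \emph{Entanglement breaking maps and separable elements in C*-algebras}, arXiv:2612.34572.
\bibitem{Ok} R. Okayasu, \emph{A solution to Haagerup's problem on decomposable maps}, arXiv:2610.41746.
\bibitem{OA} OpenAI, \emph{Relative generation and the generator problem for finite factors}, preprint, 23 September 2026, github.com/openai/math.
\bibitem{Pi} G. Pisier, \emph{Tensor Products of C*-Algebras and Operator Spaces}, Cambridge University Press, 2020.
\bibitem{RR} M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory}, Oxford University Press, 1985.
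\bibitem{Wo} S. L. Woronowicz, \emph{Nonextendible positive maps}, Comm. Math. Phys. 51 (1976), 243--282.
\end{thebibliography}

\end{document}
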